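\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Pontryagin classes of spin K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schreieder and Tasin proved that a simply connected spin K\"ahler threefold with $H^3=0$ is homotopy equivalent to infinitely many manifolds that are not homeomorphic to a K\"ahler manifold.
We give a short proof which does not use the minimal model program for threefolds.
We also reprove their finiteness theorems for Chern numbers and deformation types.
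\end{abstract}

\maketitle

\section{Introduction}

Which manifolds in a given homotopy type are K\"ahler?
For simply connected spin $6$-manifolds with torsion free cohomology, this is a question about the first Pontryagin class, which can be changed freely by multiples of $48$ within the homotopy type.

Schreieder and Tasin \cite{ST} restricted this class by classifying the steps of the minimal model program of a spin K\"ahler threefold.
We show that the required restriction can be read off at the boundary of the K\"ahler cone, without constructing any contraction or fibration.

\subsection{A K\"ahler homotopy type can contain many non-K\"ahler manifolds}
Our main purpose is a simpler proof of the following result, which is \cite[Theorem 1]{ST}.

\begin{theorem}\label{thm:main}
Let $X$ be a simply connected spin K\"ahler threefold with $H^3(X,\Z)=0$.
The oriented homotopy type of $X$ contains infinitely many pairwise non-homeomorphic closed spin $6$-manifolds, none of which is homeomorphic to a K\"ahler manifold.
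\end{theorem}

The case $X=\CP^3$ follows from work of Libgober and Wood \cite{LW}.
The proof in \cite{ST} uses the K\"ahler minimal model program of H\"oring and Peternell \cite{HP15,HP16}, Mori's classification of extremal contractions of threefolds \cite{Mori}, the structure of conic bundles \cite{MP} and the boundedness of Fano threefolds.
We keep the topological construction of \cite{ST} and its treatment of the case where the canonical class is nef.
All the results just listed are replaced by a direct proof of the next theorem.

\subsection{The Pontryagin class divides the cubic form}
By an \emph{exceptional plane} in a threefold we mean a submanifold $\CP^2$ with normal bundle $\mathcal O(-1)$.

\begin{theorem}\label{thm:factor}
Let $Y$ be a spin K\"ahler threefold which contains no exceptional plane and whose canonical class is not nef.
Then the linear form $p_1(Y)$ on $H^2(Y,\R)$ is zero or divides the cubic form $a\mapsto a^3$.
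\end{theorem}

For the proof, we move a K\"ahler class in the direction of $K_Y$ until it reaches the boundary of the K\"ahler cone.
If the limit has positive volume, adjunction on a surface produces an exceptional plane.
If it has volume zero, then $Y$ carries metrics of large scalar curvature, and the Lichnerowicz formula shows that $p_1(Y)$ vanishes on the limit.
The substantial inputs are the theorems of Aubin--Yau and Demailly--P\u aun and the index theorem.
These already underlie the results quoted in \cite{ST}.

Limits of volume zero were described by Tosatti and Zhang \cite{TZ}, by means of Brunella's uniruledness theorem \cite{Bru} and \cite{HP15}; we use none of these results.
Our metrics are, up to scaling, those of the continuity method of La Nave and Tian \cite{LT}.
Twisting the Dirac operator by a bundle of small curvature is the method of Gromov and Lawson \cite{GL}, and approximating a boundary class by integral classes is familiar from the rationality theorem \cite[Chapter 3]{KM98}.
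The study of null surfaces through the Hodge index theorem and their minimal resolutions follows \cite{HP16}.

\subsection{Chern numbers and deformation types are bounded}
The proof of Theorem \ref{thm:main} ends with Section \ref{sec:main}.
The last two sections treat the other main results of \cite{ST}.

\begin{theorem}\label{thm:chern}
The integral cohomology ring and the first Pontryagin class of a spin K\"ahler threefold leave only finitely many possibilities for its Chern numbers.
\end{theorem}

\begin{theorem}\label{thm:def}
Smooth projective spin threefolds of general type with bounded Betti numbers fall into finitely many deformation types.
\end{theorem}

For Theorem \ref{thm:chern}, one inequality (Lemma \ref{lem:bound}) replaces the analysis of Mori fibre spaces in \cite{ST}.
For Theorem \ref{thm:def} we do use the projective cone and base point free theorems, but neither flops nor the minimal model program in families.

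\subsection{Conventions}
Manifolds are closed and connected.
For an oriented $6$-manifold $Y$ we regard $p_1=p_1(Y)$ as a linear form on $H^2(Y,\R)$, and we put $F_Y(a)=a^3$.
A real class is \emph{integral} if it comes from $H^2(Y,\Z)$.
The values of $p_1$ on integral classes form a group $d(Y)\Z$, with $d(Y)\geq 0$.
If $Y$ is K\"ahler, we write $K=K_Y=-c_1$ and
$$
H^2(Y,\R)=H^{1,1}(Y,\R)\oplus N,
$$
where $N$ consists of the real parts of holomorphic $2$-forms.
A class is nef if it is a limit of K\"ahler classes.
We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and normalize Ricci forms to represent $c_1$.
For a real $2$-form $\eta$, the pointwise norm $|\eta|_g$ is the maximum of $\eta(v,w)$ over $g$-unit vectors $v,w$.

\section{Preliminaries}

\subsection{Varying the Pontryagin class}\label{subsec:top}
Let $X$ be a simply connected spin $6$-manifold with torsion free cohomology.
For each $q\in p_1(X)+48H^4(X,\Z)$, there is a smooth spin $6$-manifold with the oriented homotopy type and the cubic form of $X$, and with first Pontryagin class $q$.
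This is due to Wall and Zhubr \cite{Wall,Zhubr}, see \cite[Section 1]{OV}.
By Novikov's theorem \cite{Nov}, homeomorphisms preserve rational Pontryagin classes.

\subsection{Chern numbers}
Let $Y$ be a K\"ahler threefold.
The class $p_1=c_1^2-2c_2$ has type $(2,2)$, so it vanishes on $N$.
Riemann--Roch gives
\begin{equation}\label{eq:RR}
c_1^3-p_1c_1=48\chi(\mathcal O_Y).
\end{equation}
If $K$ is nef and $K^3>0$, then $Y$ is Moishezon, hence projective, and the Miyaoka--Yau inequality \cite{Tsuji,Zhang} reads
\begin{equation}\label{eq:MY}
K^3\leq -64\chi(\mathcal O_Y).
\end{equation}
An exceptional plane $E\subset Y$ satisfies $p_1\cdot E=p_1(\CP^2)+E^3=4$.

\subsection{Nef classes}\label{subsec:nef}
Let $\alpha$ be a nef class on $Y$ with $\alpha^3>0$.
We need two results of Demailly and P\u aun \cite{DP}.
First, if $\alpha$ is not K\"ahler, then $\alpha^{\dim V}\cdot V=0$ for some irreducible curve or surface $V\subset Y$.
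Second, $\alpha$ contains a K\"ahler current which is smooth outside a proper analytic subset $\Sigma$.
In particular, every curve $C$ with $\alpha\cdot C=0$ lies in $\Sigma$.

For a K\"ahler class $\gamma$, the form $(a,b)\mapsto \gamma ab$ on $H^{1,1}(Y,\R)$ has signature $(1,h^{1,1}-1)$, by the Hodge index theorem.
For nef $\gamma$, it therefore has at most one positive eigenvalue.

We also use Dirichlet's approximation theorem: for each $a\in H^2(Y,\R)$, there are integers $m_j\geq 1$ and integral classes $a_j$ with $a_j-m_ja\to 0$.

\subsection{Twisted Dirac operators}

\begin{lemma}\label{lem:dirac}
There is a universal constant $c>0$ with the following property.
Let $g$ be a K\"ahler form on a spin threefold, with scalar curvature $s=\tr_g\Ric(g)$.
If an integral class $a$ is represented by a real $2$-form $\eta$ with $|\eta|_g<2cs$ everywhere, then $a^3=p_1a=0$.
\end{lemma}

\begin{proof}
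There is a smooth Hermitian line bundle $A$ with a unitary connection whose Chern form is $\eta$.
By the Lichnerowicz formula \cite[II.8.17]{LM}, the square of the Dirac operator twisted by $A^{\otimes k}$ is the sum of $\nabla^*\nabla$, a fixed positive multiple of $s$, and a term bounded by a universal multiple of $k|\eta|_g$.
For small $c$, it is thus positive when $k=1,2$.
The index is $k^3a^3/6-kp_1a/24$ by \cite[III.13.10]{LM}, and its vanishing for $k=1,2$ gives the lemma.
\end{proof}

\section{The boundary of the K\"ahler cone of a spin threefold}

In this section, $Y$ is a spin K\"ahler threefold.
A \emph{threshold class} is a class $\alpha=K+\omega$, with $\omega$ K\"ahler, which is nef but not K\"ahler.
If $K$ is not nef and $\kappa$ is any K\"ahler class, then $K+t\kappa$ is a threshold class for some $t>0$.

\subsection{Threshold classes of positive volume}

\begin{proposition}\label{prop:big}
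If $\alpha=K+\omega$ is a threshold class with $\alpha^3>0$, then $Y$ contains an exceptional plane.
\end{proposition}

\begin{proof}
We first find an irreducible surface $S$ with $\alpha^2S=0$.
By Section \ref{subsec:nef}, we may assume that $\alpha\cdot C=0$ for an irreducible curve $C$.
Let $\mathcal N$ be the normal sheaf of the normalization map $\tilde C\to Y$.
The deformation space of this map, with $\tilde C$ allowed to vary, has dimension at least
$$
h^0(\mathcal N)-h^1(\mathcal N)=-K\cdot C=\omega\cdot C>0,
$$
see \cite{Hor} and \cite[II.1]{Kol96}.
Hence infinitely many curves have degree zero against $\alpha$.
They lie in $\Sigma$, so infinitely many lie on one surface $S\subset\Sigma$.
On a K\"ahler surface, a $(1,1)$-class of positive square is orthogonal to only finitely many curves, by the Hodge index theorem.
Applying this to a resolution of $S$, we get $\alpha^2S=0$.

Next, there is a nef class $\beta$ with
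\begin{equation}\label{eq:beta}
\beta\alpha S=0\quad\text{and}\quad \beta S^2<0 .
\end{equation}
Indeed, the form $\alpha ab$ is negative semidefinite on the orthogonal complement of $\alpha$, which contains $S$.
If $\alpha S^2<0$, take $\beta=\alpha$.
Otherwise $S$ lies in the kernel of this form, so $\omega\alpha S=0$.
Since $\omega\alpha^2>0$, the Hodge index theorem for $\omega$ then gives $\omega S^2<0$, and we take $\beta=\omega$.

Let $\nu:T\to S$ be the minimal resolution of the normalization of $S$.
This is a K\"ahler surface, and $K_T$ is nonnegative on the curves contracted by $\nu$.
By adjunction,
\begin{equation}\label{eq:adj}
K_T=\nu^*(K+S)-\Gamma,
\end{equation}
where $\Gamma$ is effective, and nonzero if $S$ is not normal, cf.\ \cite[Section 4]{HP16}.
Thus $K_T\cdot\nu^*\beta\leq\beta(\alpha-\omega+S)S<0$, and so $h^{2,0}(T)=0$.
It follows that $T$ is projective, that its integral classes are divisor classes, and that $\nu^*N=0$.

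As $Y$ is spin, $-K/2$ is integral.
Choose an integral class $a=m\alpha+\delta$, with $m\geq1$ and $\delta$ small, and put
$$
L=\nu^*(a-K/2)=\nu^*\big((m-\tfrac12)\alpha+\tfrac12\omega+\delta^{1,1}\big).
$$
This divisor class is the pullback of a K\"ahler class.
So it is nef, and $L\cdot C\geq1$ for every curve $C\subset T$ not contracted by $\nu$.
By \eqref{eq:beta} and \eqref{eq:adj},
$$
(K_T+2L)\cdot\nu^*\beta\leq \beta S^2+2\beta\delta S<0 ,
$$
so $K_T+2L$ is not nef.
By the cone theorem for surfaces \cite[Theorems 1.24 and 1.28]{KM98}, it is negative on a curve $C$ which is a $(-1)$-curve, a fibre of a ruling, or a line in $T\simeq\CP^2$.
Since $K_T\cdot C<0$, this curve is not contracted by $\nu$.
Hence $K_T\cdot C<-2L\cdot C\leq-2$, and so $T\simeq\CP^2$.

Now $\nu^*\alpha=0$, because its square is zero.
Therefore $\nu^*K=-\nu^*\omega$ has negative even degree, while $\nu^*S$ has negative degree by \eqref{eq:beta}.
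As $K_T$ has degree $-3$, \eqref{eq:adj} forces $\deg\nu^*S=-1$ and $\Gamma=0$.
So $S$ is normal.
No curve in $\CP^2$ can be contracted, so $\nu$ is an isomorphism and $S$ is an exceptional plane.
\end{proof}

\subsection{Threshold classes of volume zero}
Let $c$ be the constant of Lemma \ref{lem:dirac}.

\begin{proposition}\label{prop:zero}
Let $\alpha=K+\omega$ be a threshold class with $\alpha^3=0$.
There is a seminorm on $H^2(Y,\R)$ such that
\begin{enumerate}
\item it vanishes on $\R\alpha+N$, and $\|K\|\leq1$;
\item every integral class $a$ with $\|a\|<c$ satisfies $a^3=p_1a=0$.
\end{enumerate}
In particular, $F_Y$ and $p_1$ vanish on $\R\alpha+N$.
\end{proposition}

\begin{proof}
Fix a K\"ahler form in the class $\omega$, denoted by the same letter.
For $0<\eps\leq1$, the class $\alpha+\eps\omega$ is K\"ahler.
By the Aubin--Yau theorem \cite{Aubin,Yau}, it contains a K\"ahler form $g=g_\eps$ with
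$$
g=(1+\eps)\omega-\Ric(\omega)+dd^cu\quad\text{and}\quad g^3=e^u\omega^3
$$
for a smooth function $u=u_\eps$.
Then
\begin{equation}\label{eq:ric}
\Ric(g)=(1+\eps)\omega-g .
\end{equation}
Since $g>0$, the Laplacian $\Delta_\omega u$ is bounded below independently of $\eps$.
Green's formula and Jensen's inequality give a constant $C_0$, independent of $\eps$, with
$$
\max u\leq C_0+\frac{\int u\,\omega^3}{\int\omega^3}\leq C_0+\log\frac{\int g^3}{\int\omega^3}.
$$
The right hand side tends to $-\infty$ as $\eps\to0$, because $\alpha^3=0$.
By the inequality of arithmetic and geometric means,
$$
\tau:=\tr_g\omega\geq3e^{-u/3}\to\infty
$$
uniformly on $Y$.
So the scalar curvature $s=(1+\eps)\tau-3$ is at least $\tau/2$ for small $\eps$.

Define
$$
\|a\|=\limsup_{\eps\to0}\ \inf_{\eta}\ \max_Y\frac{|\eta|_g}{\tau},
$$
where $\eta$ runs through the closed real $2$-forms in the class $a$.
This is finite, because $\omega\leq\tau g$ implies $|\eta|_g\leq\tau|\eta|_\omega$.
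It is a seminorm, and (2) follows from Lemma \ref{lem:dirac}.

The form $g-\eps\omega$ represents $\alpha$ and has norm at most $1+\eps\tau$.
Hence $\|\alpha\|=0$ and $\|K\|=\|\omega\|\leq1$.
Let $\sigma\neq0$ be a holomorphic $2$-form.
At a point where its Hermitian $g$-norm is maximal, write $\sigma=\lambda e_1^*\wedge e_2^*$ for a $g$-unitary frame $e_1,e_2,e_3$; this is possible in dimension three.
Bochner's formula gives $\Ric(g)_{1\bar1}+\Ric(g)_{2\bar2}\leq0$ at that point.
By \eqref{eq:ric}, $|e_1|_\omega^2+|e_2|_\omega^2\leq2$, so $\lambda=\sigma(e_1,e_2)$ is bounded independently of $\eps$.
As $\tau\to\infty$, we get $\|\operatorname{Re}\sigma\|=0$, which proves (1).

Finally, let $a\in\R\alpha+N$, and choose integral classes $a_j$ with $a_j-m_ja\to0$ and $m_j\geq1$.
A seminorm on a finite dimensional space is continuous, so $\|a_j\|=\|a_j-m_ja\|\to0$.
By (2), $a_j^3=p_1a_j=0$ for large $j$.
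Since $a_j/m_j\to a$, the same holds for $a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:factor}}\label{subsec:factor}
By Proposition \ref{prop:big}, every threshold class of $Y$ has cube zero.
For a K\"ahler class $\kappa$, let $\alpha=K+t\kappa$ be the corresponding threshold class.
Proposition \ref{prop:zero} gives $p_1K+t\,p_1\kappa=0$.

If $p_1K=0$, then $p_1$ vanishes on the K\"ahler cone and on $N$, so $p_1=0$.
Otherwise,
$$
\frac{\alpha}{t}=\kappa-\frac{p_1\kappa}{p_1K}\,K
$$
is the projection of $\kappa$ to $\ker p_1$ along $K$.
The K\"ahler cone is open in $H^{1,1}(Y,\R)$, so
$$
U=\{\lambda\alpha+n\mid \alpha\text{ a threshold class},\ \lambda>0,\ n\in N\}
$$
is a nonempty open cone in $\ker p_1$.
By Proposition \ref{prop:zero}, $F_Y$ vanishes on $U$, hence on the hyperplane $\ker p_1$.
That is, $p_1$ divides $F_Y$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

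Theorem \ref{thm:factor} yields an explicit obstruction.

\begin{corollary}\label{cor:obstruction}
Let $Y$ be a spin K\"ahler threefold with $b_3(Y)=0$ and $d(Y)>48b_2(Y)$.
Then $p_1(Y)$ divides $F_Y$.
\end{corollary}

\begin{proof}
By hard Lefschetz, $b_1=0$, so $\chi(\mathcal O_Y)=1+h^{2,0}$ lies between $1$ and $b_2$.
If $K$ were nef, then $K^3=0$ by \eqref{eq:MY}, and $d(Y)$ would divide $48\chi(\mathcal O_Y)$ by \eqref{eq:RR}.
If $Y$ contained an exceptional plane, $d(Y)$ would divide $4$.
So Theorem \ref{thm:factor} applies, and $p_1\neq0$ because $d(Y)>0$.
\end{proof}

As in \cite{ST}, we obtain Theorem \ref{thm:main} in a form where $X$ need not be K\"ahler.

\begin{theorem}
The conclusion of Theorem \ref{thm:main} holds for every simply connected spin $6$-manifold $X$ with $b_2(X)\geq1$ and $H^3(X,\Z)=0$.
\end{theorem}

\begin{proof}
The cohomology of $X$ is torsion free by Poincar\'e duality.
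Choose a nonzero class $q\in p_1(X)+48H^4(X,\Z)$.
A nonzero cubic form has at most three linear factors up to scaling.
So if $b_2(X)\geq2$ and $F_X\neq0$, we can and do choose $q$ not to divide $F_X$.

For each positive integer $r\equiv1\bmod 48$, Section \ref{subsec:top} provides a spin manifold $M_r$ in the oriented homotopy type of $X$ with $p_1(M_r)=rq$.
As $d(M_r)=r\,d(M_1)>0$, these manifolds are pairwise non-homeomorphic.

Suppose that a K\"ahler manifold $Y$ is homeomorphic to $M_r$.
Then $Y$ is spin, $b_3(Y)=0$, and $(F_Y,p_1(Y))$ is identified with $\pm(F_X,rq)$.
In particular $F_X\neq0$.
If $b_2(X)\geq2$, Corollary \ref{cor:obstruction} gives $r\leq48b_2(X)$.
If $b_2(X)=1$, write $c_1(Y)=mh$ for a generator $h$ of $H^2(Y,\Z)$.
Here $\chi(\mathcal O_Y)=1$, and \eqref{eq:RR} reads $m(m^2h^3-p_1h)=48$.
Thus $m$ divides $48$, which bounds $|p_1h|=r|qh|$.
In both cases only finitely many $r$ occur, and the remaining $M_r$ are the required manifolds.
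\end{proof}

\section{Proof of Theorem \ref{thm:chern}}\label{sec:chern}

\begin{lemma}\label{lem:bound}
Under the assumptions of Theorem \ref{thm:factor}, $|p_1c_1|\leq d(Y)/c$.
\end{lemma}

\begin{proof}
We may assume $p_1K\neq0$.
Put $\mu=d(Y)/p_1K$.
The integral classes $a$ with $p_1a=d(Y)$ form a translate of a full lattice in $\ker p_1$.
The open cone $U$ of Section \ref{subsec:factor} contains arbitrarily large balls, so one such class $a$ lies in $\mu K+U$.
For the seminorm of the corresponding threshold class, $\|a\|\leq|\mu|$.
Since $p_1a\neq0$, Proposition \ref{prop:zero} gives $|\mu|\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chern}]
Let $X$ be a spin K\"ahler threefold.
Its Betti numbers bound $c_3$ and $c_1c_2=24\chi(\mathcal O_X)$.
We bound $c_1^3$ in terms of the Betti numbers and the forms $F_X$ and $p_1(X)$ on the lattice of integral classes, by induction on $b_2$.
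If $X$ has no exceptional plane, the bound follows from \eqref{eq:MY} when $K_X$ is nef, and from Lemma \ref{lem:bound} and \eqref{eq:RR} when it is not.

Otherwise $X$ is the blow-up of a point on a complex manifold $Y$, which is spin, and K\"ahler by \cite{Miy}.
We have $c_1^3(X)=c_1^3(Y)-8$.
If $e$ is the class of the exceptional plane, then $F_Y$ and $p_1(Y)$ are the restrictions of $F_X$ and $p_1(X)$ to the sublattice $\{a\mid e^2a=0\}$.
So it suffices to show that $F_X$ leaves finitely many possibilities for $e$.

The class $e$ satisfies $e^3=1$ and $eab=(e^2a)(e^2b)$ for all $a,b\in H^2(X,\R)$.
If $f$ also has these properties, then $(e^2f)(e^2b)=efb=(f^2e)(f^2b)$ for all $b$.
Suppose $e^2f\neq0$.
Then $e^2=\lambda f^2$ for some real $\lambda$, so $(e-\lambda^2f)ab=0$ for all $a,b$.
Hard Lefschetz gives $e=\lambda^2f$, and taking cubes gives $e=f$.
Distinct classes of this kind therefore satisfy $e^2f=0$.
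So they are linearly independent, and there are at most $b_2(X)$ of them.
\end{proof}

\section{Proof of Theorem \ref{thm:def}}

We bound a polarization on the minimal model directly.
The use of curves of minimal degree on extremal rays is a device of Shokurov, see \cite{Bir}.
For the boundedness of minimal models of general type in all dimensions, see \cite{MST}.

\begin{lemma}\label{lem:generators}
Let $Z\subset\CP^n$ be a threefold with rational singularities, with $n$ and $\deg Z$ bounded.
Then $Z$ has a hypersurface section of bounded degree which contains the singular locus, and whose components span the Weil divisors modulo Cartier divisors over $\Q$.
\end{lemma}

\begin{proof}
Let $W\to Z$ be a projective resolution.
By \cite[12.1.3 and 12.1.4]{KM92}, the kernel of $H_2(W,\Q)\to H_2(Z,\Q)$ is spanned by contracted curves, and a divisor of degree zero on these curves is $\Q$-linearly equivalent to a pullback.
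Numerical and homological equivalence agree for curves.
So if the kernel has dimension $\rho$, there are contracted curves $C_1,\dots,C_\rho$ and prime divisors $D_1,\dots,D_\rho$ on $W$ with $\det(D_i\cdot C_j)\neq0$.
For any such choice, the $C_j$ are a basis of the kernel, so the pushforwards of the $D_i$ span the Weil divisors modulo Cartier divisors over $\Q$.

By Noetherian induction on the Hilbert scheme, it suffices to treat the fibres over a dense open subset of an irreducible base $B$, in which the threefolds in question are dense.
After shrinking $B$, we have a simultaneous resolution, and $\rho$ is constant by generic topological triviality.
Choose the $C_j$ and $D_i$ on a very general fibre.
They spread out over a finite cover of a dense open subset of $B$, with constant intersection numbers.
Their images, and the singular loci of the fibres, have bounded degree and so lie on a hypersurface section of bounded degree.
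\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Let $X$ be as in the theorem.
Contracting fewer than $b_2(X)$ exceptional planes, as in Section \ref{sec:chern}, we reach a spin K\"ahler threefold $Y$ of general type without exceptional planes.
Since a multiple of $K=K_Y$ is effective, a threshold class $\alpha=K+\omega$ would satisfy $\alpha^3\geq\alpha^2\omega\geq\alpha\omega^2\geq\omega^3>0$.
So $K$ is nef by Proposition \ref{prop:big}, $Y$ is projective, and $K^3$ is bounded by \eqref{eq:MY}.
Point blow-ups of the members of a bounded family form a bounded family, so it suffices to bound $Y$.

Let $f:Y\to Z$ be the canonical model.
Then $K=f^*K_Z$, the divisor $K_Z$ is ample and Cartier, and $Z$ has canonical, hence rational, singularities.
A universal multiple of $K_Z$ is very ample by \cite[1.1 and 1.2]{Kol93}.
The section in Lemma \ref{lem:generators} thus pulls back to a divisor $M\in|kK|$ with $k$ bounded.
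As $f$ is crepant, its exceptional divisors lie over the singular locus and so are components of $M$.
Hence some components $D_1,\dots,D_\rho$ of $M$, with $\rho\leq b_2(Y)$, form a basis of $N^1(Y/Z)$.
The pairs $(Z,f_*M)$ are bounded.
Taking log resolutions in families, we find a uniform rational $\eps>0$ such that $(Z,\eps f_*M)$, and hence $(Y,\eps M)$, is klt.

By the cone theorem \cite[Theorems 3.7 and 3.25]{KM98}, if $(Y,\Delta)$ is klt, then each $(K+\Delta)$-negative extremal ray, absolute or over $Z$, contains a curve $C$ with $-(K+\Delta)\cdot C\leq6$.
Let $R$ be an extremal ray of $\overline{NE}(Y/Z)$, so that $K\cdot R=M\cdot R=0$.
If $D_i\cdot R\neq0$, which holds for some $i$, then the cone theorem applies to $R$ with $\Delta=\eps D_i$ or $\Delta=\eps(M-D_i)$.
So $R$ contains curves, and one of minimal degree satisfies $|D_i\cdot C|\leq6/\eps$ for all $i$.
In the coordinates $D_i$, this leaves finitely many possibilities for the cone $\overline{NE}(Y/Z)$.
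By Kleiman's criterion, some combination of the $D_i$ with bounded integer coefficients is $f$-ample.
Adding a multiple of $M$, we get an $f$-ample divisor $D$ with $0\leq D\leq mM$, where $m\geq1$ is bounded.

Now put $\Delta=\eps D/m$.
A $(K+\Delta)$-negative curve is not contracted by $f$, so it has $K\cdot C\geq1$.
By the cone theorem, $7K+\Delta$ is nef.
As $tK+\Delta$ is ample for large $t$, so is $8K+\Delta$.
Hence $A=lK+D$ is ample for $l=\lceil8m/\eps\rceil$.
With $t=l+mk$, the divisor $tK-A$ is linearly equivalent to $mM-D\geq0$, and so
$$
0<A^3\leq tKA^2\leq t^2K^2A\leq t^3K^3 .
$$
Smooth polarized threefolds $(Y,A)$ with $A^3$ and $KA^2$ bounded form a bounded family by \cite{KoMa}.
This proves the theorem.
\end{proof}

\end{document}
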